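\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\NN}{\mathbb N}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{Asymptotic length of local cohomology by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded domain of dimension $d\ge 1$ over a field, with irrelevant ideal $\mm$, and let $I$ be a homogeneous ideal. We give a short proof of the theorem of Cutkosky, H\`a, Srinivasan and Theodorescu that
$$
\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}
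$$
exists. In place of Fujita approximation or Okounkov bodies, we use one inequality between dimensions of vector spaces, which comes from division with remainder in $\NN^d$. Only textbook commutative algebra is needed, and there is no restriction on the characteristic or the depth of $R$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous ideal of $R=k[x_1,\ldots,x_d]$, where $k$ is a field, and put $\mm=(x_1,\ldots,x_d)$. We are concerned with the growth of the length $\lambda(H^0_\mm(R/I^n))$. For $\mm$-primary $I$ this is the Hilbert--Samuel function of $I$, but in general it is not eventually a polynomial. Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} proved that in characteristic zero $\lambda(H^0_\mm(R/I^n))/n^d$ nevertheless converges, and they found a space curve for which the limit is irrational. Their proof of convergence combines a theorem of Swanson \cite{S} on primary decompositions of powers with Fujita's approximation theorem \cite{F}, applied on a projective bundle over a blowup.

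Multiplied by $d!$, the limit is now called the epsilon multiplicity \cite{UV}, and its existence has been proved in increasing generality. Cutkosky treated local domains essentially of finite type over a field of characteristic zero by volumes of line bundles \cite{C1}, and then analytically unramified local rings by Okounkov bodies \cite{C2,C3}. Recently he reached all Noetherian local rings \cite{C4}, by a reduction to the Okounkov body results of \cite{CL}. Related limits are obtained through density functions by Das, Roy and Trivedi \cite{DRT} and by Das and Truong \cite{DT}, and by an analytic method by Das and Meng \cite{DM}. In the proofs known to us, convergence ultimately comes either from Fujita approximation or from the approximation of a semigroup by the lattice points of its cone \cite{O,LM,KK}. The purpose of this paper is to prove the main theorem of \cite{CHST} with neither tool, and without quoting Swanson's theorem.

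\begin{theorem}\label{main}
For every field $k$, every $d\ge 1$ and every homogeneous ideal $I$ of $R=k[x_1,\ldots,x_d]$, the limits
$$
\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}
\quad\text{and}\quad
\lim_{n\to\infty}\frac{\lambda(\ext^d_R(R/I^n,R(-d)))}{n^d}
$$
exist, and are finite and equal.
\end{theorem}

More generally, the first limit exists over every standard graded domain of positive dimension (Theorem \ref{general}), and it equals the second when the domain is Gorenstein (Corollary \ref{gor}). This includes the general form of the theorem in \cite{CHST}, where characteristic zero and depth at least $2$ are assumed. The statements are covered by \cite{C3}; our contribution is the proof.

The idea is easiest to see in a polynomial ring. If $f_1,\ldots,f_s$ have distinct initial monomials, then so do the $q^ds$ polynomials
$$
x_1^{\beta_1}\cdots x_d^{\beta_d}f_j^{\,q},\qquad 0\le\beta_1,\ldots,\beta_d<q,\quad 1\le j\le s,
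$$
since an exponent determines its quotient and remainder on division by $q$. Following \cite{CHST}, we write the length as a difference $\sigma(n)-\tau(n)$ of dimensions of two spaces of polynomials. The observation above yields
$$
\sigma(N)\ge\Big\lfloor\frac{N}{n+1}\Big\rfloor^d\sigma(n),
$$
and the same for $\tau$. This forces convergence, just as in Fekete's lemma.

Several ingredients are borrowed. Lemma \ref{degree} is a known consequence of \cite{S}, and our proof of it is a variant of the bigraded finiteness argument of Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Ko}. Counting dimensions with a valuation at a regular point goes back to Okounkov \cite{O}, and we allow for a residue field extension as Cutkosky does in \cite{C3}. The count above imitates Kunz's count for Frobenius powers \cite{Ku}. Dilated sets of values occur in characteristic $p$ in the work of Hern\'andez and Jeffries \cite{HJ}, and the device of adding a cube to a sumset occurs in the work of Green and Tao \cite{GT}. What we have not found elsewhere is Lemma \ref{dilate} and its use as a substitute for the convex geometry.

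The whole proof of Theorem \ref{main} is in Section 1. In Section 2 we record a one-sided error estimate which comes with it.

\begin{theorem}\label{bound}
Let $I$ be a homogeneous ideal in a standard graded domain $R$ of dimension $d\ge1$ over a field, and let $L=\lim_{n\to\infty}\lambda(H^0_\mm(R/I^n))/n^d$. There is a constant $C$ such that
$$
\lambda(H^0_\mm(R/I^n))\le Ln^d+Cn^{d-1}\quad\text{for all }n\ge1.
$$
\end{theorem}

\section{Existence of the limit}

We first fix notation and prove two lemmas. Throughout, $k$ is any field and $R=k[x_1,\ldots,x_p]/P$, where $P$ is a homogeneous prime ideal and $d=\dim R\ge1$. The irrelevant ideal of $R$ is $\mm$. For a homogeneous ideal $J$, let $J_{\le m}$ be the span of its forms of degree at most $m$, and let $J^{\sat}=\bigcup_s(J:\mm^s)$. Then $H^0_\mm(R/J)=J^{\sat}/J$. This module has finite length, equal to its dimension over $k$. If $V$ and $W$ are $k$-subspaces of $R$, then $VW$ denotes the span of the products $vw$ with $v\in V$ and $w\in W$. Powers of subspaces are formed in the same way, with $V^0=k$.

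\begin{lemma}\label{degree}
For each homogeneous ideal $I$ of $R$ there is an integer $e>0$ such that, for all $n\ge1$, the module $H^0_\mm(R/I^n)$ is zero in degrees greater than $en$.
\end{lemma}

\begin{proof}
The Noetherian ring $G=\bigoplus_{i\ge0}I^i/I^{i+1}$ is bigraded, by the index $i$ and by the degree inherited from $R$, and $Z=(0:_G\mm)$ is a bihomogeneous ideal of $G$. Choose finitely many forms $F_j$ generating $I$ and finitely many bihomogeneous generators of $Z$, and let $e>0$ bound the degrees of all of them. Since $\mm Z=0$, the ideal $Z$ is spanned over $k$ by products of one of its generators with a monomial in the classes $\overline F_j\in I/I^2$. Such a product of index $i$ has at most $i$ factors $\overline F_j$. Hence the part of $Z$ of index $i$ lies in degrees at most $e(i+1)$.

Suppose that $H^0_\mm(R/I^n)\ne0$, and let the form $f$ represent a nonzero element of the highest degree. Then $\mm f\subset I^n$, and $f\in I^i\setminus I^{i+1}$ for some $0\le i<n$. The class of $f$ in $I^i/I^{i+1}$ is therefore a nonzero element of $Z$, so $\deg f\le e(i+1)\le en$.
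\end{proof}

The next lemma is the key step.

\begin{lemma}\label{dilate}
There is a finite dimensional $k$-subspace $B\subset R$ containing $1$ such that
$$
\dim_k\big(V^qB^{q-1}\big)\ge q^d\dim_kV
$$
for every finite dimensional $k$-subspace $V\subset R$ and every integer $q\ge1$.
\end{lemma}

\begin{proof}
The regular locus of a finitely generated $k$-algebra is open \cite[\S30]{M}, and that of $R$ contains the generic point. So there is a maximal ideal $\nn$, not necessarily homogeneous, such that $R_\nn$ is regular, of dimension $d$. Let $y_1,\ldots,y_d\in R$ be a regular system of parameters of $R_\nn$. (For a polynomial ring, take $\nn=\mm$ and $y_i=x_i$.) The associated graded ring of $R_\nn$ is the polynomial ring over $R/\nn$ in the initial forms of the $y_i$ \cite[Theorem 14.4]{M}.

Order $\NN^d$ by total degree, breaking ties lexicographically. By Krull's intersection theorem, each nonzero $f\in R$ has a nonzero initial form in this polynomial ring. Let $\nu(f)\in\NN^d$ be the least exponent occurring in that form, and put $\nu(0)=\infty$. Then $\nu$ is zero on $k\setminus\{0\}$, and
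$$
\nu(fh)=\nu(f)+\nu(h),\qquad \nu(f+h)\ge\min\{\nu(f),\nu(h)\},\qquad \nu(y^\beta)=\beta,
$$
where $y^\beta=y_1^{\beta_1}\cdots y_d^{\beta_d}$. For a finite dimensional subspace $V\subset R$ and $\alpha\in\NN^d$, set
$$
V(\alpha)=\{f\in V\mid\nu(f)\ge\alpha\}\,/\,\{f\in V\mid\nu(f)>\alpha\}.
$$
These are the successive quotients of a separated filtration of $V$, so $\dim_kV=\sum_\alpha\dim_kV(\alpha)$.

Let $B$ be the span of the $y^\beta$ with $\beta\in\{0,1\}^d$, and put $W=V^qB^{q-1}$. We claim that
\begin{equation}\label{leaf}
\dim_kW(q\alpha+\beta)\ge\dim_kV(\alpha)\quad\text{for }\alpha\in\NN^d,\ \beta\in\{0,\ldots,q-1\}^d.
\end{equation}
We may assume that $V(\alpha)\ne0$, and choose $f\in V$ with $\nu(f)=\alpha$. Since $y^\beta\in B^{q-1}$, multiplication by $f^{q-1}y^\beta$ maps $V$ into $W$. It adds exactly $(q-1)\alpha+\beta$ to the value of each nonzero element, and so induces an injection $V(\alpha)\to W(q\alpha+\beta)$. This proves (\ref{leaf}).

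By division with remainder, the vectors $q\alpha+\beta$ in (\ref{leaf}) are pairwise distinct. Summing over $\alpha$ and over the $q^d$ choices of $\beta$ gives $\dim_kW\ge q^d\dim_kV$.
\end{proof}

\begin{theorem}\label{general}
Let $R$ be a standard graded domain of dimension $d\ge1$ over a field $k$, and let $I$ be a homogeneous ideal of $R$. Then $\lambda(H^0_\mm(R/I^n))/n^d$ has a finite limit as $n\to\infty$.
\end{theorem}

When $R$ is Gorenstein, its canonical module is a shift of $R$. By graded local duality \cite[Theorem 3.6.19]{BH}, the module $\ext^d_R(R/I^n,R(-d))$ is then, up to a shift, the graded $k$-dual of $H^0_\mm(R/I^n)$. The two have the same length, so Theorem \ref{general} has the following consequence, which contains Theorem \ref{main}.

\begin{corollary}\label{gor}
If the ring $R$ of Theorem \ref{general} is Gorenstein, then
$$
\lim_{n\to\infty}\frac{\lambda(\ext^d_R(R/I^n,R(-d)))}{n^d}=\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}.
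$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{general}]
If $I=0$, all the lengths are zero. Otherwise fix $0\ne g\in I$. Take $B$ from Lemma \ref{dilate} and $e$ from Lemma \ref{degree}, and enlarge $e$ so that $gB\subset I_{\le e}$. By Lemma \ref{degree},
\begin{equation}\label{diff}
\lambda(H^0_\mm(R/I^n))=\sigma(n)-\tau(n),
\end{equation}
where
$$
\sigma(n)=\dim_k\big((I^n)^{\sat}\big)_{\le en}\quad\text{and}\quad\tau(n)=\dim_k(I^n)_{\le en}.
$$

We treat the two terms together. Let $V_n$ denote either $((I^n)^{\sat})_{\le en}$ for all $n\ge1$, or $(I^n)_{\le en}$ for all $n\ge1$. In both cases
$$
V_mV_n\subset V_{m+n}\quad\text{and}\quad g\in gB\subset V_1.
$$
Also $\dim_kV_n\le\dim_kR_{\le en}=O(n^d)$, because the Hilbert polynomial of $R$ has degree $d-1$.

Given $N>n\ge1$, write $N=q(n+1)+r$ with $q\ge1$ and $0\le r\le n$. Then
$$
g^{q+r}\,V_n^qB^{q-1}=g^{r+1}(gB)^{q-1}V_n^q\subset V_1^{q+r}V_n^q\subset V_N.
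$$
Multiplication by $g$ is injective, so Lemma \ref{dilate} gives
$$
\dim_kV_N\ge q^d\dim_kV_n=\Big\lfloor\frac N{n+1}\Big\rfloor^d\dim_kV_n.
$$
Divide by $N^d$ and let $N\to\infty$ with $n$ fixed. As $n$ is arbitrary, we obtain
\begin{equation}\label{sup}
\liminf_{N\to\infty}\frac{\dim_kV_N}{N^d}\ \ge\ \sup_{n\ge1}\frac{\dim_kV_n}{(n+1)^d}\ \ge\ \limsup_{n\to\infty}\frac{\dim_kV_n}{n^d}.
\end{equation}
Thus equality holds throughout, and the common value is finite. Hence $\sigma(n)/n^d$ and $\tau(n)/n^d$ both converge, and (\ref{diff}) completes the proof.
\end{proof}

\begin{remark}
The factor $q^d$ in Lemma \ref{dilate} cannot be improved. In $k[x_1,\ldots,x_d]$, let $V$ consist of the polynomials of degree less than $a$ in each variable. Then $V^qB^{q-1}$ consists of those of degree less than $qa$ in each variable, and the two dimensions are $a^d$ and $(qa)^d$.
\end{remark}

\section{An asymptotic upper bound}

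In this section, we deduce Theorem \ref{bound} from (\ref{sup}). We may assume that $I\ne0$, and we keep the notation of the proof of Theorem \ref{general}. Put
$$
\sigma_0=\lim_{n\to\infty}\frac{\sigma(n)}{n^d}\quad\text{and}\quad\tau_0=\lim_{n\to\infty}\frac{\tau(n)}{n^d},
$$
so that $L=\sigma_0-\tau_0$.

\begin{proof}[Proof of Theorem \ref{bound}]
Equality in (\ref{sup}) shows that $\sigma(n)\le\sigma_0(n+1)^d$ for every $n\ge1$.

As in \cite{CHST}, the term $\tau$ is a Hilbert function. To see this, recall that $I$ is generated by forms $F_j$ of degree at most $e$, and put $U=I_{\le e}$. The space $(I^n)_{\le en}$ is spanned by the products $\mu F_{j_1}\cdots F_{j_n}$, where $\mu$ is a monomial of degree at most $\sum_i(e-\deg F_{j_i})$. The variables of $\mu$ can be distributed among the $n$ factors so that each has degree at most $e$. Hence $(I^n)_{\le en}=U^n$, and $\tau$ is the Hilbert function of the standard graded algebra $k[Ut]\subset R[t]$. It agrees with a polynomial for large $n$, so $\tau(n)=\tau_0n^d+O(n^{d-1})$. By (\ref{diff}),
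$$
\lambda(H^0_\mm(R/I^n))\le\sigma_0(n+1)^d-\tau(n)=Ln^d+O(n^{d-1}).\qedhere
$$
\end{proof}

\end{document}
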